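\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mlem}[thm]{Main Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{A short proof that non-computable Julia sets exist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Braverman and
Yampolsky that some quadratic Julia set cannot be computed, even with an
oracle for its parameter.
\end{abstract}
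\maketitle

\section{Summary of the paper}

A program for drawing the Julia set $J_c$ of $f_c(z)=z^2+c$ reads as many
digits of $c$ as it needs and returns a picture of a prescribed accuracy.
Braverman and Yampolsky discovered that for some $c$ no program does this
correctly, not even one written for that parameter alone:

\begin{mainthm}[\cite{BY}]
For some $c\in\CC$, no Turing machine with an oracle for $c$ computes $J_c$.
\end{mainthm}

Their proof combines a long series of continued fraction estimates with a deep
theorem of Buff and Ch\'eritat \cite{BC}, which relates the conformal radius
of a Siegel disk to the Brjuno function. The proof given here uses no
continued fractions, no Brjuno function and no conformal radius. It quotes
nothing beyond a first course in complex analysis and the Baire category
theorem. Even the existence of a Siegel disk is proved along the way.

In \S\ref{sec:intro} we give the definitions, reduce the Main Theorem to a
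statement about one real function, and discuss earlier work. The two
perturbation lemmas that we need are proved in \S\ref{sec:changes}, and a
category argument in \S\ref{sec:proof} finishes the proof. Two extensions are
noted in \S\ref{sec:remarks}.

\section{Introduction}\label{sec:intro}

\subsection{Computability of Julia sets}
We use the definition of \cite{BY}. An \emph{oracle} for $c\in\CC$ is a
sequence $\phi(n)$ of complex numbers with dyadic rational coordinates such
that $|\phi(n)-c|<2^{-n}$ for all $n$. The Hausdorff distance is denoted by
$d_H$.

\begin{defn}
An oracle Turing machine $M$ \emph{computes} $J_c$ if, given any oracle for
$c$ and any input $m\in\NN$, it halts and outputs a finite union $C$ of closed
disks, with dyadic centers and radii, such that $d_H(C,J_c)<2^{-m}$.
\end{defn}

We need only two facts about machines. One is that they form a countable set.
The other is the following standard observation.

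\begin{prop}\label{prop:machine}
For each machine $M$, the map $c\mapsto J_c$ is $d_H$-continuous on the set of
those $c$ for which $M$ computes $J_c$.
\end{prop}

\begin{proof}
Let $c$ belong to this set, and run $M$ on input $m$ with an oracle for $c$.
Only finitely many values $\phi(n)$ are read. If $c'$ is close enough to $c$,
these values also satisfy $|\phi(n)-c'|<2^{-n}$, so $M$ gives the same output
with a suitable oracle for $c'$. If $M$ computes $J_{c'}$, it follows that
$d_H(J_c,J_{c'})<2^{1-m}$.
\end{proof}

\subsection{Siegel disks of quadratic polynomials}
Write $D_t=\{|z|<t\}$ and $\DD=D_1$. For $\theta\in\RR$ let
$$P_\theta(z)=e^{2\pi i\theta}z+z^2.$$
Since $|P_\theta(z)|\ge|z|(|z|-1)$, the set of points with bounded orbit is
the compact set
$$K_\theta=\{z:\ |P_\theta^n(z)|\le2\text{ for all }n\ge0\}.$$
The Julia set of $P_\theta$ is $\partial K_\theta$. We will study the
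\emph{inner radius}
$$\rho(\theta)=\dist(0,\partial K_\theta).$$

\begin{prop}\label{prop:rho}
The function $\rho$ is upper semicontinuous and vanishes on $\QQ$.
\end{prop}

\begin{proof}
Let $t>0$. As $0\in K_\theta$, we have $\rho(\theta)\ge t$ if and only if
$D_t\subset K_\theta$, that is, $|P_\theta^n(z)|\le2$ for all $z\in D_t$ and
all $n$. This is a closed condition on $\theta$.

If $\theta=p/q$, then $P_\theta^q$ is a non-linear polynomial tangent to the
identity at $0$, say $P_\theta^q(z)=z+az^k+O(z^{k+1})$ with $a\ne0$ and
$k\ge2$. Then $P_\theta^{nq}(z)=z+naz^k+O(z^{k+1})$. By Cauchy's estimate
these iterates are not uniformly bounded on any $D_t$, so $\rho(\theta)=0$.
\end{proof}

When $\rho(\theta)>0$, the component $\Delta_\theta$ of the interior of
$K_\theta$ containing $0$ is called the \emph{Siegel disk}. It is bounded, it
is simply connected by the maximum principle, and the open map $P_\theta$
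sends it into itself. So by the Schwarz lemma every conformal isomorphism
$\varphi:D_R\to\Delta_\theta$ with $\varphi(0)=0$ satisfies
\begin{equation}\label{eq:lin}
\varphi^{-1}\circ P_\theta\circ\varphi(z)=e^{2\pi i\theta}z .
\end{equation}

\subsection*{Main analytic result}
The following statement is the analogue for $\rho$ of the one proved in
\cite{BY} for the conformal radius, in a formulation attributed there to
Milnor.

\begin{thm}\label{thm:cover}
The real line is not a union of countably many sets $S_i$ such that each
restriction $\rho|_{S_i}$ is continuous.
\end{thm}

\begin{proof}[Proof of the Main Theorem, assuming Theorem \ref{thm:cover}]
Put $\lambda=e^{2\pi i\theta}$ and $c(\theta)=\lambda/2-\lambda^2/4$. The
translation $z\mapsto z+\lambda/2$ conjugates $P_\theta$ to $f_{c(\theta)}$,
so
$$\rho(\theta)=\dist(\lambda/2,J_{c(\theta)}).$$
Let $S_i$ be the set of $\theta$ for which the $i$-th machine computes
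$J_{c(\theta)}$. By Proposition \ref{prop:machine}, $\rho|_{S_i}$ is
continuous. Hence some $\theta$ lies in no $S_i$, and no machine computes
$J_{c(\theta)}$.
\end{proof}

\subsection*{Outline of the argument}
The one analytic point is that a Siegel disk $\Delta_\alpha$ survives almost
intact for suitable angles $\beta$ slightly larger than $\alpha$. If
$\alpha<\beta<\alpha+\delta$, then in the coordinate \eqref{eq:lin} of
$\Delta_\alpha$ the map $P_\beta$ is a rotation up to an error $O(\delta)$.
Such an error is harmless when it is a small multiple of the Diophantine
constant of $\beta$. Merely because $\alpha$ is irrational, that constant can
be made as large a multiple of $\delta$ as we like.

It follows that $\rho$, on its way down from $\rho(\alpha)$ to its zero at a
nearby rational, takes every intermediate value. This makes the graph of any
continuous restriction of $\rho$ nowhere dense in the positive part of the
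graph of $\rho$, and Baire's theorem applies.

\subsection*{A note on the connection with earlier work}
The reduction above is that of \cite{BY}, and the inner radius was used in
questions of computability in \cite{BBY}. As recorded in \cite[\S5]{BY},
Ch\'eritat noticed that the methods used to construct smooth Siegel disks
(see \cite{ABC1}) also lead to the Main Theorem. Our argument is closest to
that line of work.

Avila \cite{Av} isolated the one-sided semicontinuity property that appears as
(c) in \S\ref{sec:proof}, for the conformal radius. He deduced the
intermediate value property from it by the argument that we repeat in Step 1
there. He obtained (c) from theorems of Yoccoz and Risler. Geyer \cite{Ge}
obtained it by potential theory from Yoccoz's theorem \cite{Yo} that the
logarithm of the conformal radius is everywhere the radial limit of a harmonic
function. Avila, Buff and Ch\'eritat \cite{ABC2} treated general Lipschitz
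families by sector renormalization.

What we add is the observation that none of this machinery is needed: a
measure count and one Newton step give (c) directly for the inner radius. The
Newton step is the classical one from the Kolmogorov--Arnold--Moser proof of
Siegel's theorem (see \cite[Chapter II]{CG}). We need only bounded orbits, so
we do not have to construct a limiting conjugacy. Diophantine constants that
shrink with the distance to an arbitrary non-resonant frequency occur in
Hamiltonian dynamics, for instance in \cite{Bo}. Semicontinuous functions that
do not split into countably many continuous ones are well known in real
analysis (see \cite{vMP,So}), and we claim no novelty for the topological
lemma of \S\ref{sec:proof}.

\section{Making small changes to $\theta$}\label{sec:changes}

This section is devoted to two lemmas.

\begin{lem}\label{lem:exists}
There is a $\beta\in\RR$ with $\rho(\beta)>0$.
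\end{lem}

\begin{lem}\label{lem:persist}
Let $\rho(\alpha)>0$ and let $L\subset\Delta_\alpha$ be compact. Then there
are $\beta>\alpha$ arbitrarily close to $\alpha$ such that $L\subset K_\beta$.
\end{lem}

We first find the angles $\beta$. For $0<\gamma\le1$, call $\beta$
\emph{$\gamma$-Diophantine} if
\begin{equation}\label{eq:dioph}
|e^{2\pi in\beta}-1|\ge\gamma/n^2\qquad\text{for all }n\ge1 .
\end{equation}

\begin{lem}\label{lem:angles}
Let $\alpha$ be irrational and $A\ge1$ an integer. For all sufficiently small
$\delta>0$, the interval $(\alpha,\alpha+\delta)$ contains an
$A\delta$-Diophantine number.
\end{lem}

\begin{proof}
Let $\gamma=A\delta\le1$. Since $\alpha$ is irrational, the finitely many
inequalities \eqref{eq:dioph} with $n\le A$ hold on the whole interval once
$\delta$ is small. Since $|e^{2\pi ix}-1|\ge4\dist(x,\ZZ)$, the $n$-th
inequality fails on a subset of $(\alpha,\alpha+1)$ of measure at most
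$\gamma/(2n^2)$. The sum of these measures over $n>A$ is at most
$\gamma/(2A)=\delta/2$.
\end{proof}

Now fix a $\gamma$-Diophantine number $\beta$ and put $\mu=e^{2\pi i\beta}$.
Say that a holomorphic map $g:\DD\to\CC$ is a \emph{$\sigma$-perturbation} if
$$g(z)=\mu z+O(z^2)\qquad\text{and}\qquad
|g(z)-\mu z|\le\gamma\sigma^5\ \text{ on }\DD .$$

\begin{lem}\label{lem:stable}
If $0<\sigma\le1/200$ and $g$ is a $\sigma$-perturbation, then every $g$-orbit
starting in $D_{1-28\sigma}$ stays in $\DD$.
\end{lem}

\begin{proof}
Suppose that the orbit of some $u_0\in D_{1-28\sigma}$ leaves $\DD$ within $N$
steps. Each step increases the modulus by at most $\sigma^5$, so
$N\sigma^5\ge28\sigma$. We will construct a $(\sigma/2)$-perturbation
$\tilde g$ with an orbit that starts in $D_{1-14\sigma}$ and leaves $\DD$
within the same $N$ steps. Repeating the construction gives
$N(2^{-k}\sigma)^4\ge28$ for every $k$, which is absurd.

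\smallskip\noindent
\emph{The change of coordinate.} Write $g(z)-\mu z=\sum_{n\ge2}a_nz^n$, so
that $|a_n|\le\gamma\sigma^5$ by Cauchy's estimate, and set
$$w(z)=\sum_{n\ge2}\frac{a_n}{\mu^n-\mu}\,z^n .$$
By \eqref{eq:dioph}, the $n$-th coefficient of $w$ has modulus at most
$n^2\sigma^5$. So $w$ is holomorphic in $\DD$, where it satisfies
\begin{equation}\label{eq:cohom}
w(\mu z)-\mu w(z)=g(z)-\mu z .
\end{equation}
On $D_{1-\sigma}$ we have
$$|w'|\le\sigma^5\sum_{n\ge1}n(n+1)(n+2)(1-\sigma)^{n-1}=6\sigma,
\qquad\text{and hence}\qquad|w|\le6\sigma .$$
Put $s=1-8\sigma$ and define
$$\psi:D_{1-\sigma}\to\CC,\qquad\psi(u)=\frac{u-w(u)}{s}.$$
This map fixes $0$, and it is injective because $|w'|\le6\sigma<1$. For
$z\in\DD$ and $|u|=1-2\sigma$ we have $|sz+w(u)|<|u|$, so by Rouch\'e's
theorem $\psi$ takes the value $z$ in $D_{1-2\sigma}$. Thus
$V=\psi^{-1}(\DD)$ lies in $D_{1-2\sigma}$, and $\psi:V\to\DD$ is a conformal
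isomorphism. Note that $g(V)\subset D_{1-\sigma}$.

\smallskip\noindent
\emph{The new map.} It follows that $\tilde g=\psi\circ g\circ\psi^{-1}$ is
holomorphic on $\DD$, with $\tilde g(z)=\mu z+O(z^2)$. For $z=\psi(u)\in\DD$,
equation \eqref{eq:cohom} gives
$$s\bigl(\tilde g(z)-\mu z\bigr)=g(u)-w(g(u))-\mu u+\mu w(u)
=w(\mu u)-w(g(u)).$$
Both $\mu u$ and $g(u)$ lie in $D_{1-\sigma}$, and $6\sigma/s\le1/32$ because
$\sigma\le1/200$. Therefore
$$|\tilde g(z)-\mu z|\le\frac{6\sigma}{s}\,\gamma\sigma^5
\le\gamma(\sigma/2)^5,$$
and $\tilde g$ is a $(\sigma/2)$-perturbation.

\smallskip\noindent
\emph{The new orbit.} The point $z_0=\psi(u_0)$ satisfies
$|z_0|<(1-22\sigma)/(1-8\sigma)\le1-14\sigma$. As long as the $\tilde g$-orbit
of $z_0$ stays in $\DD$, its preimage under $\psi$ is the $g$-orbit of $u_0$
and stays in $V\subset\DD$. So the orbit of $z_0$ leaves $\DD$ within $N$
steps.
\end{proof}

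\begin{proof}[Proof of Lemma \ref{lem:exists}]
By Lemma \ref{lem:angles} there is a $\gamma$-Diophantine number $\beta$ for
some $\gamma$. Let $\sigma=1/200$ and $b=\gamma\sigma^5$. Then
$P_\beta(bz)/b=\mu z+bz^2$ is a $\sigma$-perturbation, and Lemma
\ref{lem:stable} gives $\rho(\beta)\ge b(1-28\sigma)>0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:persist}]
Take a conformal isomorphism $\varphi:D_R\to\Delta_\alpha$ fixing $0$, with
$R>1$ so close to $1$ that $L\subset\varphi(\DD)$. Then fix
$0<\sigma\le1/200$ with $L\subset\varphi(D_{1-28\sigma})$. The set
$P_\alpha(\varphi(\overline\DD))$ is compact in $\Delta_\alpha$, so
$$g_\beta(z)=\varphi^{-1}\circ P_\beta\circ\varphi(z)=e^{2\pi i\beta}z+O(z^2)$$
is defined and smooth in $(\beta,z)$ on a neighborhood of
$\{\alpha\}\times\overline\DD$. By \eqref{eq:lin}, the difference
$g_\beta(z)-e^{2\pi i\beta}z$ vanishes when $\beta=\alpha$. Hence there is a
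$C>0$ such that
$$|g_\beta(z)-e^{2\pi i\beta}z|\le C|\beta-\alpha|
\qquad\text{for all }z\in\DD\text{ and all }\beta\text{ near }\alpha .$$

Fix an integer $A\ge C\sigma^{-5}$. The number $\alpha$ is irrational by
Proposition \ref{prop:rho}. So for every small $\delta$, Lemma
\ref{lem:angles} provides a $\gamma$-Diophantine
$\beta\in(\alpha,\alpha+\delta)$ with $\gamma=A\delta$. As
$C\delta\le\gamma\sigma^5$, the map $g_\beta$ is a $\sigma$-perturbation. By
Lemma \ref{lem:stable}, the $P_\beta$-orbit of every point of $L$ stays in the
bounded set $\varphi(\DD)$. Thus $L\subset K_\beta$.
\end{proof}

\section{Proof of Theorem \ref{thm:cover}}\label{sec:proof}

What remains is a fact about real functions.

\begin{mlem}\label{lem:main}
Let $h:\RR\to[0,\infty)$ have the following properties:
\begin{enumerate}
\item[(a)] $h$ is upper semicontinuous;
\item[(b)] $h$ vanishes on a dense set, but not everywhere;
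\item[(c)] $\limsup_{\beta\to\alpha^+}h(\beta)\ge h(\alpha)$ for every
$\alpha$.
\end{enumerate}
Then $\RR$ is not a union of countably many sets $S_i$ such that each
$h|_{S_i}$ is continuous.
\end{mlem}

\begin{proof}
Consider the non-empty set $G=\{(\theta,t)\in\RR^2:\ t=h(\theta)>0\}$. By (a),
it is the intersection of the closed set $\{t\le h(\theta)\}$ with the open
sets $\{t>0\}$ and $\{t>h(\theta)-1/n\}$, $n\ge1$. So $G$ is a $G_\delta$
subset of the plane, and the Baire category theorem holds in $G$. Closures
below are taken in $\RR^2$.

\smallskip\noindent
\emph{Step 1: if $0<t<h(\alpha)$, then $(\alpha,t)\in\overline G$.} By (b),
there are zeros $b>\alpha$ of $h$ arbitrarily close to $\alpha$. By (a), there
is a largest $x\in[\alpha,b]$ with $h(x)\ge t$. Then $x<b$ and $h<t$ on
$(x,b]$, so (c) gives $h(x)\le t$. Thus $(x,t)\in G$, and $x\to\alpha$ as
$b\to\alpha$.

\smallskip\noindent
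\emph{Step 2: the contradiction.} Suppose that the sets $S_i$ exist, and let
$G_i=G\cap(S_i\times\RR)$. By Baire's theorem there are an index $i$ and an
open set $U\subset\RR^2$ such that
$$\emptyset\ne G\cap U\subset\overline{G_i}.$$
Since $U$ is open, it contains a point $(\alpha,h(\alpha))$ of $G_i$, and
therefore also a point $(\alpha,t)$ with $0<t<h(\alpha)$. By Step 1,
$$(\alpha,t)\in\overline G\cap U\subset\overline{G\cap U}
\subset\overline{G_i}.$$
So there are $\theta_n\in S_i$ with $\theta_n\to\alpha$ and
$h(\theta_n)\to t\ne h(\alpha)$. As $\alpha\in S_i$, this contradicts the
continuity of $h|_{S_i}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
Apply the Main Lemma to $h=\rho$. Proposition \ref{prop:rho} and Lemma
\ref{lem:exists} give (a) and (b). Property (c) is trivial if
$\rho(\alpha)=0$. Otherwise it follows from Lemma \ref{lem:persist}, applied
to $L=\overline{D_t}$ for each $0<t<\rho(\alpha)$.
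\end{proof}

The proof of the Main Theorem is now complete.

\section{Concluding remarks}\label{sec:remarks}

\subsection*{The conformal radius}
The main analytic result of \cite{BY} is Theorem \ref{thm:cover} with the
conformal radius $r$ in place of $\rho$. Here $r(\theta)=|\varphi_\theta'(0)|$
for a conformal isomorphism $\varphi_\theta:\DD\to\Delta_\theta$ fixing $0$,
and $r(\theta)=0$ when $\rho(\theta)=0$. This result also follows from the
Main Lemma.

Property (b) holds because $r$ and $\rho$ have the same zeros. For (a), let
$\theta_n\to\theta$ with $r(\theta_n)\ge t>0$. By Montel's theorem a
subsequence of $\varphi_{\theta_n}$ converges to a bounded map $\varphi$ with
$\varphi(0)=0$, $|\varphi'(0)|\ge t$ and
$P_\theta(\varphi(z))=\varphi(e^{2\pi i\theta}z)$. Then
$\varphi(\DD)\subset\Delta_\theta$, and $r(\theta)\ge t$ by the Schwarz lemma.
For (c), let $r(\alpha)>0$ and apply Lemma \ref{lem:persist} to
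$L=\varphi_\alpha(\overline{D_a})$ with $0<a<1$. The resulting angles $\beta$
satisfy $\varphi_\alpha(D_a)\subset\Delta_\beta$, so
$r(\beta)\ge a\,r(\alpha)$.

\subsection*{Scope of the method}
The degree played no role. Fix $a_2,\dots,a_d\in\CC$ with $d\ge2$ and
$a_d\ne0$, and replace $P_\theta$ by
$e^{2\pi i\theta}z+a_2z^2+\dots+a_dz^d$. In the proof of Theorem
\ref{thm:cover} one need only replace the escape radius $2$ by a suitable
constant and take $b$ small enough in the proof of Lemma \ref{lem:exists}.
Proposition \ref{prop:machine} holds, with the same proof, for machines with
oracles for all the coefficients. So each of these families contains a
polynomial whose Julia set no such machine computes.

Braverman and Yampolsky later went beyond the Main Theorem by showing that $c$
can be taken to be a computable number \cite{BY2}. The category argument does
not give that refinement.

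\end{document}
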